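\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\sffamily}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\vD}{v_{\mathrm{Drift}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\hrule
\begin{center}
\Large\bfseries\textsf{Drift and Berry Phases of Arbitrary KdV Waves on a Circle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
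\end{center}
\hrule
\vspace{1cm}

\begin{center}
\begin{minipage}{.92\textwidth}
\begin{center}\bfseries\textsf{Abstract}\end{center}
We study particles carried by a solution of the KdV equation on a circle, or equivalently geodesics in the Virasoro group. Oblak and Kozyreff wrote their drift as the sum of a dynamical, a Berry and an anomalous phase, for waves that are periodic in time and conformally equivalent to a generic constant. We remove all of these hypotheses. Every solution in $H^{-1}$ has a drift velocity, given by an explicit integral over the gaps of Hill's operator. Particles never depart from uniform motion by more than the sum of $2\pi/n$ over the open gaps, nor by more than a multiple of $\log(2+\|p\|_{H^{-1}})$. The first bound is exact, the second has the right order, and the exponent $-1$ cannot be lowered. For every wave of finite energy, we also evaluate the three phases separately in terms of the spectrum. The anomalous phase turns out to be a Cauchy transform of the rates at which particles cluster in non-uniformizable waves.
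\end{minipage}
\end{center}

\newpage
\tableofcontents

\section{Introduction and summary of results}

When the angular momentum of a free rigid body completes a cycle, the body has turned by an angle that is partly dynamical and partly geometric \cite{Montgomery}. Oblak and Kozyreff \cite{OK} found the counterpart of this fact for the Korteweg-de Vries (KdV) equation, seen as a Lie-Poisson equation for the Virasoro group. There, recovering the motion in the group (`reconstruction') amounts to following particles carried by the wave. Their mean displacement per period is the sum of a dynamical phase, a Virasoro Berry phase \cite{Ob17} and an anomalous phase. The result needs three hypotheses. The wave must be periodic in time; it must be \emph{amenable}, meaning that its coadjoint orbit contains a constant $k$; and $k$ must avoid a sequence of \emph{exceptional} values. Moreover, the anomalous phase is an integral along the unknown trajectories, evaluated in \cite{OK} for travelling waves only.

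Our aim is to treat all solutions of KdV on the circle, to compute the drift and each of the phases from the initial data, and to find how far particles can stray from their mean motion.

Some parts of this picture are known. Travelling waves, amenable or not, were reconstructed for general Hamiltonians in \cite{Ob20}, and a related phase for edge modes was studied in \cite{BOP}. Smooth solutions of KdV are almost periodic in time \cite{MT}, so the mere existence of their drift follows from the theory of rotation numbers \cite{JM,Herman}. That theory gives neither the value of the drift nor a bound on the deviations from it, which can be unbounded for general quasi-periodic forcing \cite{JS}. Our starting point, Lemma \ref{lemExact}, is a form of the classical Baker-Akhiezer function \cite{DMN}. Writing that function and the quasi-energy in terms of Green's functions is an idea of \cite{SY,EVY}, and other formulas for the KdV frequencies, valid in $H^{-1}$, are given in \cite{KM}. Finally, the function $V$ below is an analogue of Arnold's complex rotation number \cite{BG}. To our knowledge, the four theorems that follow are new.

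\paragraph{Summary of results.} We consider a real, $2\pi$-periodic wave $p(x,t)$ and particles $x(t)$ such that
\be
\dot p+3pp'-\tfrac12p'''=0,
\qquad
\dot x=p(x,t).
\label{kdv}
\ee
This is the system of \cite{OK} at central charge $c=6$. The substitution $p\mapsto\frac6c\,p(x,6t/c)$ reduces any $c\neq0$ to that value. The particle flow is denoted by $\Phi_t:x(0)\mapsto x(t)$, and $\vD=\lim_{t\to\infty}x(t)/t$. We write $\av f$ for the mean over the circle and $\|f\|^2=\av{f^2}$. If $p=\av p+\sigma'$ with $\av\sigma=0$, we put $\|p\|_{-1}=\|\sigma\|$.

Hill's operator $-\partial_x^2+p$ on the line has the time-independent spectrum
\[
\Sigma=[b_0,\infty)\setminus\bigcup_{n\geq1}G_n,
\qquad G_n=(a_n,b_n),\qquad b_0<a_1\leq b_1<a_2\leq\dots
\]
Let $J$ be the set of $n$ for which the gap $G_n$ is open, that is, non-empty, and let $D=\CC\setminus\bigcup_{n\in J}[a_n,b_n]$. The Floquet multipliers are $e^{\pm2\pi i\kappa}$, where the quasi-momentum $\kappa=N+i\gamma$ is analytic in the upper half-plane, with $N=0$ below the spectrum and $N=n/2$ on $[a_n,b_n]$. By the classification of Virasoro orbits \cite{BFP}, the wave is amenable exactly when $0\in D$, and then $k=-\kappa(0)^2$. It is exceptional when $0=a_n=b_n$ for some $n$.

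Let $\cG(\lambda,\mu)\sim-\log|\lambda-\mu|$ be the Green's function of the domain $\CC\setminus\Sigma$, and let $\omega_\mu$ be harmonic measure on $\Sigma$ seen from $\mu$. For $\mu$ in a gap, let $\Theta_\mu$ be the analytic function in the upper half-plane whose imaginary part is $\cG(\cdot,\mu)$ and whose real part vanishes on $(-\infty,b_0)$. Define
\be
S_\mu=\frac{\Theta_\mu}{\kappa},
\qquad
s_\mu(E)=
\begin{cases}
\cG(E,\mu)/\gamma(E)&\text{if }E<b_0,\\[.1cm]
\pi\big(\omega_\mu((-\infty,E])-\mathbf 1_{\mu<E}\big)/N(E)&\text{if }E>b_0,
\end{cases}
\label{kernel}
\ee
with $s_\mu(b_0)$ fixed by continuity, and set
\be
V(\lambda)=2\lambda+\av p+\sum_{n\in J}\frac n\pi\int_{G_n}S_\mu(\lambda)\,\dd\mu,
\qquad
v(E)=2E+\av p+\sum_{n\in J}\frac n\pi\int_{G_n}s_\mu(E)\,\dd\mu.
\label{Vv}
\ee
We shall see that $V$ is analytic on $D$ and equals $v$ on $D\cap\RR$. On an open gap $G_n$, the function $v$ is a constant $v_n$, and
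\be
V(E+i0)=v_n+\frac{i\chi(E)}{2\kappa(E)}\qquad\text{for some }\chi(E)>0.
\label{chi}
\ee

\begin{theorem}[Drift]\label{thDrift}
The map $p(\cdot,0)\mapsto\Phi_t$ extends continuously from smooth data to $H^{-1}$, with values in diffeomorphisms of class $H^2$, locally uniformly in $t$. Every solution in $H^{-1}$ has the drift velocity $\vD=v(0)$, and for all $x,t\in\RR$,
\be
\boxed{\;
\big|\Phi_t(x)-x-\vD\,t\big|
\leq
\min\Big\{\sum_{n\in J}\frac{2\pi}{n}\,,\;C\log\big(2+\|p(\cdot,0)\|_{-1}\big)\Big\}\;}
\label{main}
\ee
where $C$ is an absolute constant.
\end{theorem}

The next statement describes the flow on every type of orbit, including the exceptional ones that were left open in \cite{OK}.

\begin{theorem}[Reconstructed motion]\label{thForm}
For every solution in $H^{-1}$ one has $\Phi_t=f_t\circ F_t+\vD\,t$, where $f_t(x)-x$ and $\log f_t'(x)$ are bounded uniformly in $x,t$, and $F_t$ is a one-parameter group of circle diffeomorphisms of the following kind.
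\begin{itemize}
\item[(i)] If $p$ is amenable, exceptional or not, then $F_t$ is the identity. If also $p(\cdot,T)=p(\cdot,0)$, then $\Phi_T$ is conjugate to the rotation by $\vD T$.
\item[(ii)] If $0\in G_m$, the group has exactly $2m$ fixed points on the circle, with alternating multipliers $e^{\mp\chi(0)t}$.
\item[(iii)] If $0$ is an endpoint of an open gap $G_m$, the group has exactly $m$ fixed points, all with multiplier $1$.
\end{itemize}
\end{theorem}

Thus $\chi$ is the rate at which particles cluster. It also governs the anomalous phase. The phases of \cite{OK} are time integrals that make sense without time periodicity; we recall them in eq.\ \eqref{phases}.

\begin{theorem}[Phases]\label{thPhases}
Let $p$ be a solution in $L^2$ and put $k(\lambda)=-\kappa(\lambda)^2$. Then, on $D$,
\be
\boxed{\;
kV=
\underbrace{\av{(p+2\lambda)(p-\lambda)}\vphantom{\sum_{n\in J}}}_{\text{Dynamical}}
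\;\underbrace{-\sum_{n\in J}\frac{nv_n}{\pi}\int_{G_n}\frac{\gamma(E)\,\dd E}{E-\lambda}}_{\text{Berry: }B(\lambda)}
\;\underbrace{-\sum_{n\in J}\frac{n}{4\pi}\int_{G_n}\frac{\chi(E)\,\dd E}{E-\lambda}}_{\text{Anomalous: }A(\lambda)}\;}
\label{sum}
\ee
If $p$ is amenable, the Berry and anomalous phases accumulated up to time $t$ are $B(0)t+O(1)$ and $A(0)t+O(1)$, and the errors vanish when $t$ is a period of $p$. If $p$ is not amenable, eq.\ \eqref{sum} holds at $\lambda=+i0$, where its left-hand side is $k\big(\vD+i\chi/(2\kappa)\big)$, with $\chi=0$ at the endpoints of a gap.
\end{theorem}

The assumption $p\in L^2$ is needed here, since it says that the dynamical phase is finite. Theorem \ref{thDrift} is sharp as well.

\begin{theorem}[Optimality]\label{thSharp}
\leavevmode
\begin{itemize}
\item[(i)] For every finite set $J$, the supremum of the left-hand side of \eqref{main}, over $x$, $t$ and smooth solutions whose set of open gaps is $J$, equals $\sum_{n\in J}2\pi/n$.
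\item[(ii)] There is $c_0>0$ such that, for all large $\Lambda$, the left-hand side of \eqref{main} exceeds $c_0\log\Lambda$ for some $x$, $t$ and some smooth solution with $\|p(\cdot,0)\|_{-1}\leq\Lambda$.
\item[(iii)] For every $s<-1$, there are smooth data tending to zero in $H^s$ for which $\vD\to\infty$ and $\Phi_t(x)\to\infty$ for all $x$ and all $t>0$.
\end{itemize}
\end{theorem}

In particular, the best bound for waves with $g$ open gaps is $2\pi(1+\frac12+\dots+\frac1g)$. No constant works for all waves, whereas $2\pi$ works for the iterates of any single circle map.

\paragraph{Plan of the paper.} Section \ref{sec2} relates reconstruction to Hill's operator and estimates the kernel $s_\mu$. In section \ref{sec3} we solve the finite-gap case with bounds that survive when infinitely many gaps open, and deduce Theorems \ref{thDrift}--\ref{thPhases}. Section \ref{sec4} builds the waves that prove Theorem \ref{thSharp}, and section \ref{sec5} lists what remains open. Appendices \ref{appA} and \ref{appB} contain two technical proofs.

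\section{Reconstruction and Hill's operator}
\label{sec2}

We first list the published results that we use. We then express particle motion through Bloch solutions, and finally prove the potential-theoretic estimates on which everything else rests.

\subsection{Spectral background}

\paragraph{(F1) Floquet theory.} The following holds for real $p\in H^{-1}$ \cite{KMo,Kor}. Hill's equation $-\psi''+p\psi=\lambda\psi$ is read as a system with integrable coefficients,
\be
\psi'=\sigma\psi+\psi^{[1]},
\qquad
(\psi^{[1]})'=(\av p-\lambda-\sigma^2)\psi-\sigma\psi^{[1]}.
\label{system}
\ee
Its fundamental solutions are entire in $\lambda$. They depend continuously on $p$, as do $\kappa$, $a_n$ and $b_n$. The function $\kappa$ is continuous up to the real axis and maps the upper half-plane conformally onto the \emph{comb}
\[
\{N>0,\ \gamma>0\}\setminus\bigcup_n\big[\tfrac n2,\tfrac n2+ih_n\big],
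\qquad h_n=\max_{[a_n,b_n]}\gamma .
\]
Extended by $\gamma(\bar\lambda)=\gamma(\lambda)$, the function $\gamma$ is positive and harmonic off $\Sigma$, and zero on $\Sigma$. At an \emph{edge} $e$, that is, at $b_0$ or at an endpoint of an open gap, $(\kappa-\kappa(e))^2$ is analytic with a simple zero and the monodromy is a non-trivial Jordan block. We denote by $\psi_\pm$ Bloch solutions with multipliers $e^{\pm2\pi i\kappa}$; off $\Sigma$, $\psi_\pm$ decays at $\pm\infty$. Real solutions oscillate for $\lambda>b_0$, and real Bloch solutions have $n$ zeros per period for $\lambda\in[a_n,b_n]$.

\paragraph{(F2) Dirichlet data.} Let $\xi(x,\lambda)$ be the value at $x+2\pi$ of the solution with $\psi(x)=0$ and $\psi^{[1]}(x)=1$. Its zeros in $\lambda$ are simple, and there is exactly one, $\mu_n(x)$, in each $[a_n,b_n]$ and none elsewhere. For smooth $p$ we also use the following \cite{DMN,MT,KP}. One has $\xi=2\pi\prod_n4(\mu_n-\lambda)/n^2$. If $\mu_n(x)\in G_n$, exactly one of the solutions $\psi_\pm(\cdot,\mu_n(x))$ vanishes at $x$. We call its label $\epsilon_n(x)=\pm1$; this is also the sign of $\mu_n'(x)$. When $J$ is finite, the potentials with spectrum $\Sigma$ form a torus on which the pairs $(\mu_n(0),\epsilon_n(0))$, $n\in J$, are continuous coordinates taking arbitrary values, the two signs being identified at the edges.

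\paragraph{(F3) Birkhoff coordinates.} Let $s=-1$ or $0$, and put $I_n=\int_{G_n}\gamma\,\dd E$. The following is proved in \cite{KP,KMT,KT}; see also the summary in \cite{KM}. The KdV flow extends continuously to $H^s$ and preserves $\av p$ and $\kappa$. At fixed mean, there is a homeomorphism from $H^s$ onto the complex sequences with $\sum n^{2s+1}|z_n|^2<\infty$, such that $|z_n|^2=I_n$. Potentials with finite $J$ are smooth, and $\sum nI_n=\frac\pi4\|p-\av p\|^2$. The flow rotates each $z_n$ at a constant frequency. The frequencies are real analytic in the $I_n$, and their Jacobian at $I=0$ is a non-zero multiple of the identity.

This has two consequences. The translates $p(x+\cdot,t)$ of a solution lie in a compact isospectral set. Moreover, setting $z_n=0$ for $n>j$ gives finite-gap solutions $p^{(j)}$ that converge to $p$ in $H^s$, locally uniformly in $t$, and have the same $I_n$ for $n\leq j$. We call them the \emph{truncations} of $p$.

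\paragraph{(F4) Heights and asymptotics.} Every finitely supported sequence $h_n\geq0$ occurs for some potential of mean zero. On bounded subsets of $L^2$, the numbers $nh_n$ are bounded, and the sequences $a_n-n^2/4-\av p$ and $b_n-n^2/4-\av p$ are bounded in $\ell^2$ \cite{MO,KP}.

\subsection{Lax pair and uniformizing maps}
\label{secLax}

Let $p$ be smooth and put $u=p+2\lambda$. The KdV equation is the compatibility condition of the Lax pair
\be
-\psi''+p\psi=\lambda\psi,
\qquad
\dot\psi=-u\psi'+\tfrac12p'\psi .
\label{lax}
\ee
Let $\Psi(x,t,\lambda)$ be the matrix whose columns $(\psi,\psi^{[1]})$ come from solutions of \eqref{lax}, with $\Psi(0,0,\lambda)=1$. It is entire in $\lambda$, has determinant one, and satisfies $\Psi(x+2\pi,t)=\Psi(x,t)M$ with a constant monodromy $M(\lambda)$. From now on, $\psi_\pm$ solve both equations \eqref{lax}.

\paragraph{A family of flows.} For real $E$, let $\Phi^E_t$ be the flow of $\dot x=p+2E$. The second equation in \eqref{lax} says that, at $\lambda=E$,
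\be
\psi\big(\Phi^E_t(x),t\big)=\sqrt{(\Phi^E_t)'(x)}\;\psi(x,0).
\label{transport}
\ee
The boosted wave $p(x+3Et,t)-E$ solves KdV, has spectrum $\Sigma-E$, and has the particle flow $\Phi^E_t-3Et$. Statements on $\Phi=\Phi^0$ and on $\Phi^E$ are therefore equivalent.

\paragraph{Uniformization.} For $\Im\lambda>0$, define
\be
\rho=\frac{1}{2i\kappa}\Big(\frac{\psi_+'}{\psi_+}-\frac{\psi_-'}{\psi_-}\Big)=\frac{\sin2\pi\kappa}{\kappa\,\xi}.
\label{rho}
\ee
The second equality holds because $(1,\psi^{[1]}_\pm/\psi_\pm)$ are eigenvectors of the monodromy based at $x$, whose upper right entry is $\xi$. The first expression gives $\av\rho=1$. The second shows that $\rho$ extends analytically to $D$, has no zeros there, and is real, hence positive, on $D\cap\RR$. Since the Wronskian is constant, we may normalize
\be
\psi_\pm=\rho^{-1/2}e^{\pm i\kappa y},
\qquad
y'=\rho,\quad\dot y=-u\rho,\quad y(0,0)=0 .
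\label{bloch}
\ee
The function $y-x$ is periodic, and its mean decreases between times $0$ and $t$ by
\be
X(t,\lambda)=\int_0^t\av{u\rho}\,\dd\tau .
\label{X}
\ee
Thus $\rho$ and $X$ determine $y$, which is analytic on $D$. With $\ell=\log\rho$, Hill's equation becomes
\be
p-\lambda=k\rho^2-\tfrac12\ell''+\tfrac14\ell'^2,\qquad k=-\kappa^2 .
\label{schwarz}
\ee
For real $\lambda=E\in D$, the function $y$ is constant along trajectories, so
\be
\Phi^E_t=y(\cdot,t)^{-1}\circ y(\cdot,0).
\label{flow}
\ee
At $\lambda=0$, eq.\ \eqref{schwarz} is the coadjoint action of $g_t=y(\cdot,t)^{-1}$ on the constant $k$, and $g_t$ is the reconstructed path of \cite{OK}.

\begin{lemma}\label{lemRough}
The matrix $\Psi$ and the flows $\Phi^E_t$ extend continuously to data in $H^{-1}$. The convergence is locally uniform for $\Psi$, and in $H^2$, locally uniformly in $t$, for $\Phi^E_t$. Along truncations, $\rho^{(j)}\to\rho$ in $H^1$ and $y^{(j)}\to y$ in $H^2_{\rm loc}$, locally uniformly in $t\in\RR$ and $\lambda\in D$.
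\end{lemma}

The proof is in appendix \ref{appA}. By continuity, eqs.\ \eqref{transport}--\eqref{flow} hold for all solutions in $H^{-1}$.

\subsection{Green's function of the spectrum}
\label{secGreen}

We use the maximum principle in its extended form: for a subharmonic function that is bounded above on an open subset of $\CC\setminus\Sigma$, one may ignore infinity and finitely many boundary points.

For real $\mu\notin\Sigma$, let $r_\mu(E)$ be the limit of $\cG(\lambda,\mu)/\gamma(\lambda)$ as $\lambda\to E+i0$, where $E\neq\mu$ is not an edge. On $\Sigma$ it is a ratio of normal derivatives, so that $\pi\,\dd\omega_\mu=r_\mu\,\dd N$. For $\mu$ in a gap, the Cauchy-Riemann equations then give
\be
\Theta_\mu(E+i0)=N(E)s_\mu(E)+i\gamma(E)r_\mu(E).
\label{theta}
\ee
Hence $S_\mu=s_\mu$ on $D\cap\RR$, and $S_\mu$ extends to $D$ by reflection. The singularity at $b_0$ is removable, because $S_\mu=O(|\lambda-b_0|^{-1/2})$ there.

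\begin{lemma}\label{lemMono}
The function $r_\mu$ is non-decreasing on $(-\infty,\mu)$ and non-increasing on $(\mu,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $E_2$ lies between $E_1$ and $\mu$, with $r_\mu(E_1)>a>r_\mu(E_2)$. The function $f=\cG(\cdot,\mu)-a\gamma$ is harmonic off $\Sigma\cup\{\mu\}$, vanishes on $\Sigma$, and is bounded above away from $\mu$. By the maximum principle, every component of $\{f>0\}$ contains $\mu$ and every component of $\{f<0\}$ is unbounded. Starting with short vertical segments, we can therefore join $E_1$ to $\mu$ within $\{f>0\}\cup\{E_1\}$, and $E_2$ to arbitrarily distant points within $\{f<0\}\cup\{E_2\}$. Since $f(\bar\lambda)=f(\lambda)$, both paths can be folded into the closed upper half-plane. They are disjoint while their endpoints interlace, which is impossible.
\end{proof}

\begin{lemma}\label{lemBound}
Put $h=\sup_nh_n$. Then $h\leq C(1+\|p\|_{-1}^2)$, and for $\mu\in G_n$ and real $E\neq\mu$,
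\begin{align}
|s_\mu(E)|&\leq\pi/\max\{N(E),n/2\},\label{b1}\\
0\leq s_\mu(E)&\leq C(1+h)\,\gamma(\mu)/n^2&&\text{if }N(E)\leq n/4,\label{b2}\\
\cG(E,\mu)&\leq2\pi\gamma(\mu)/|m-n|&&\text{if }E\in G_m,\ m\neq n.\label{b3}
\end{align}
The constants are absolute.
\end{lemma}

\begin{proof}
Below $b_0$ we have $s_\mu=r_\mu$, while for $b_0<E<\mu$ the number $s_\mu(E)$ is the average of $r_\mu$ over $(b_0,E)$ with respect to $\dd N$. By Lemma \ref{lemMono}, $s_\mu$ is therefore non-negative and non-decreasing on $(-\infty,\mu)$. Just below $\mu$ it is at most $\pi/(n/2)$. This proves \eqref{b1} for $E<\mu$, and for $E>\mu$ it is clear from \eqref{kernel}. By the same monotonicity, \eqref{b2} follows from
\be
\omega_\mu\big(\{N\leq n/4\}\big)\leq C(1+h)\,\gamma(\mu)/n .
\label{barrier}
\ee
We prove \eqref{barrier} and the bound on $h$ in appendix \ref{appB}. For \eqref{b3}, apply Lemma \ref{lemMono} with pole $E$. Between the two gaps $r_E\geq r_E(\mu)$, so that $\pi\geq r_E(\mu)|m-n|/2$.
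\end{proof}

\paragraph{Summing over gaps.} By \eqref{b1}, the indices $n<4N(E)$ contribute at most $4\pi$ to the sum of the numbers $\sup_{\mu\in G_n}|s_\mu(E)|$. Each of the others contributes at most $\min\{2\pi/n,\,C(1+h)^2/n^2\}$. For all $E$ we obtain
\be
\sum_{n\in J}\,\sup_{\mu\in G_n}|s_\mu(E)|
\leq\min\Big\{\sum_{n\in J}\frac{2\pi}n\,,\;C\log\big(2+\|p\|_{-1}\big)\Big\}.
\label{total}
\ee
By \eqref{b2}, the $n$th term of the series for $v$ in \eqref{Vv} is $O(I_n/n)$, locally uniformly in $E$. This is summable by (F3), so $v$ is continuous on $\RR$ by dominated convergence. On an open gap $G_m$, the only terms that depend on $E$ are $2E$ and $-2\int_{G_m}\mathbf 1_{\mu<E}\,\dd\mu$. Their sum is constant, so $v$ is a constant $v_m$ on $[a_m,b_m]$.

\section{Drift and geometric phases of arbitrary waves}
\label{sec3}

We now combine the Lax pair with the estimates above. The exact solution of the finite-gap case comes first. The drift, the motion on non-amenable orbits and the three phases are then derived from it in turn.

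\subsection{Exact reconstruction for finite-gap waves}

Let $J$ be finite. Then $\Theta_\mu$ is bounded near infinity, where it is analytic in $\lambda^{-1/2}$, so $S_\mu\to0$ there. Cauchy's formula and \eqref{theta} give
\be
S_\mu(\lambda)=\frac1\pi\sum_{m\in J}\int_{G_m}\frac{N\gamma\,(r_\mu-s_\mu)}{|\kappa|^2}\,\frac{\dd E}{E-\lambda}.
\label{herglotz}
\ee
The density is non-negative. Indeed, $s_\mu\leq r_\mu$ to the left of $\mu$ by Lemma \ref{lemMono}, and $s_\mu\leq0$ to the right. In particular,
\be
\Im V(\lambda)\geq2\Im\lambda\qquad\text{for }\Im\lambda>0 .
\label{imV}
\ee
By (F2) and \eqref{rho}, $\rho$ is the function $\prod_{n\in J}(\lambda-\mu_n)^{-1}$ divided by its mean. Uniformly in $x,t$, and together with its $x$-derivatives, it thus has an expansion
\be
\rho=1+\rho_1/\lambda+O(\lambda^{-2}),\qquad\av{\rho_1}=0 .
\label{expand}
\ee
We put $S_\mu=0$ and $\cG(\cdot,\mu)=0$ when $\mu$ is an edge.

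\begin{lemma}\label{lemExact}
If $J$ is finite and $\lambda\in D$, then
\be
\boxed{\;y(x,t,\lambda)=x-V(\lambda)\,t+\frac12\sum_{n\in J}\epsilon_n(x,t)\,S_{\mu_n(x,t)}(\lambda)+\mathrm{const}(\lambda).\;}
\label{exact}
\ee
\end{lemma}

\begin{proof}
Fix two points $(x_0,t_0)$ and $(x_1,t_1)$, and write $[f]=f(x_1,t_1)-f(x_0,t_0)$. In the upper half-plane, consider
\[
Q=\kappa[y]-\kappa[x]+\kappa V[t]-\tfrac12\sum_n[\epsilon_n\Theta_{\mu_n}].
\]
We claim that $\Im Q$, extended symmetrically to the lower half-plane, is harmonic on $\CC\setminus\Sigma$ and bounded near the edges. The functions $\kappa$ and $\kappa V$ are continuous up to the real axis, where their real parts $N$ and $Nv$ are constant on each component of $\RR\setminus\Sigma$. For these two terms the claim follows by Schwarz reflection. For the others, note that $-2\Im(\kappa[y])=\log|R|$, where
\[
R(\lambda)=\frac{\psi_+(x_1,t_1)\,\psi_-(x_0,t_0)}{\psi_-(x_1,t_1)\,\psi_+(x_0,t_0)} .
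\]
This ratio does not depend on the normalization of $\psi_\pm$. Off $\Sigma$ we may choose them locally analytic in $\lambda$ with non-zero Wronskian, and then $\psi_+\psi_-$ is $\xi$ times a non-vanishing function, by \eqref{rho}. So $R$ is meromorphic on $\CC\setminus\Sigma$, and by (F2) the singularities of $\log|R|$ cancel those of $\sum_n[\epsilon_n\cG(\cdot,\mu_n)]$. Near an edge $e$, the function $R$ is meromorphic in $\sqrt{\lambda-e}$ and has modulus one on the adjacent band, so it has neither a zero nor a pole at $e$. This proves the claim.

Now $Q$ is real on the interior of $\Sigma$. By \eqref{X} and \eqref{expand},
\[
[y]=[x]-(2\lambda+\av p)[t]+O(1/\lambda),
\]
and together with \eqref{herglotz} this gives $Q=O(|\lambda|^{-1/2})$ at infinity. The maximum principle yields $\Im Q=0$, hence $Q=0$.
\end{proof}

For real $E\in D$, the function $y$ is constant along trajectories of $\Phi^E$. Therefore
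\be
\Phi^E_t(x)-x-v(E)\,t=-\frac12\sum_{n\in J}\big[\epsilon_n\,s_{\mu_n}(E)\big],
\label{deviation}
\ee
where the bracket is taken between $(x,0)$ and $(\Phi^E_t(x),t)$.

\subsection{Drift velocity of arbitrary waves}

Let now $p\in H^{-1}$, and let $p^{(j)}$ be its truncations. Their heights are uniformly bounded by Lemma \ref{lemBound}.

\paragraph{Convergence of spectral data.} Fix $\mu$ in a gap of $p$. Each $\cG^{(j)}(\cdot,\mu)$ is dominated by the Green's function of the complement, in the Riemann sphere, of any single band $[b^{(j)}_{n-1},a^{(j)}_n]$. These bands converge. Hence every subsequential limit is bounded away from $\mu$, vanishes on $\Sigma$, and is harmonic elsewhere except for the logarithmic pole. It follows that $\cG^{(j)}(\cdot,\mu)\to\cG(\cdot,\mu)$, and so $S^{(j)}_\mu\to S_\mu$ on $(-\infty,b_0)$.

Fix $E_*<b_0$. For $\lambda$ in a compact subset of $D$, $j$ large and $\mu\in G^{(j)}_n$, the positivity in \eqref{herglotz} and the bound \eqref{b2} give
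\be
|S^{(j)}_\mu(\lambda)|\leq C\,s^{(j)}_\mu(E_*)\leq C'\,\gamma^{(j)}(\mu)/n^2,
\label{complex}
\ee
with constants independent of $j$, $n$ and $\mu$. By Vitali's theorem, $S^{(j)}_\mu\to S_\mu$ on $D$. The $n$th term of $V^{(j)}$ is at most $C'I_n/n$, so $V^{(j)}\to V$ locally uniformly on $D$. In particular, $V$ is analytic and satisfies \eqref{imV}. Eqs.\ \eqref{exact} and \eqref{complex}, with Lemma \ref{lemRough}, also give
\be
\sup_{x,t}\big|y-x+Vt\big|<\infty,
\qquad
\sup_t|X-Vt|<\infty,
\label{bounded}
\ee
locally uniformly on $D$.

\paragraph{Proof of Theorem \ref{thDrift}.} The first assertion is part of Lemma \ref{lemRough}. We prove \eqref{main} for every $\Phi^E$, with $v(E)$ in place of $\vD$. If $E\in D$, it holds for the truncations by \eqref{deviation} and \eqref{total}, and it passes to the limit. Since $\Phi^E_t(x)$ and $v(E)$ are continuous in $E$, it also holds at the endpoints $a_m,b_m$ of an open gap. Finally, $\Phi_t^E(x)$ is monotone in $E$, by comparison of differential equations in the smooth case and by continuity in general. For $E\in G_m$, it thus lies between $\Phi^{a_m}_t(x)$ and $\Phi^{b_m}_t(x)$, while $v(a_m)=v(E)=v(b_m)$. So the bound holds in the gap too.\qed

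\subsection{Particle motion on every orbit}

This subsection proves eq.\ \eqref{chi} and Theorem \ref{thForm}.

\paragraph{Amenable orbits.} If $0\in D$, eq.\ \eqref{flow} gives $\Phi_t'(x)=\rho(x,0)/\rho(\Phi_t(x),t)$. Now $\rho(x,t)$ is a positive continuous function of the translate $p(x+\cdot,t)$, which ranges in a compact isospectral set. So $\log\Phi_t'$ is bounded, and we take $f_t=\Phi_t-\vD t$. If $T$ is a period, then $y(x,T)=y(x,0)-X(T)$, so $\Phi_T$ is conjugate to the rotation by $X(T)$. As $X(nT)=nX(T)$, eq.\ \eqref{bounded} forces $X(T)=\vD T$. This proves case (i).

\paragraph{The clustering rate.} Fix $m\in J$. Let $U$ be a closed disc, centred on the real axis, that contains $[a_m,b_m]$ in its interior and no other point $a_n$ or $b_n$. On the upper half of $U$, put
\be
\delta=\kappa-\frac m2,
\qquad
Z=\frac{\kappa\,(V-v_m)}{\delta}.
\label{Z}
\ee
Suppose first that $J$ is finite. The numerator and denominator are then both real on $\Sigma$ and both imaginary on $G_m$. So $Z$ extends analytically to $U$ by reflection, the singularities at the edges being removable. In general, $v^{(j)}_m\to v_m$, because the flows converge and the bound \eqref{main} is uniform in $j$. Hence $Z^{(j)}\to Z$ on $\partial U$, and then on $U$. Thus $Z$ is always analytic on $U$ and real on $U\cap\RR$. This gives the form \eqref{chi}, with
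\[
\chi=2\gamma Z .
\]

We claim that $Z>0$ on $[a_m,b_m]$. On the gap, $\Im V=m\gamma Z/(2|\kappa|^2)$, so $Z\geq0$ by \eqref{imV}. Suppose that $Z(E)=0$. If $E\in G_m$ the zero is at least double, and if $E$ is an edge then $\delta$ vanishes there like a square root. In both cases $V(E+i\varepsilon)-v_m=O(\varepsilon^{3/2})$, which contradicts \eqref{imV}.

\paragraph{A Floquet theorem in space and time.} Consider the traceless matrix
\[
K=\frac{\delta}{\sin2\pi\delta}\big((-1)^mM-\cos2\pi\delta\big).
\]
It is analytic on $U$, because it is even in $\delta$, and it is real for real $\lambda$. Its eigenvalues are $\pm i\delta$, with the initial data $e_\pm$ of $\psi_\pm$ as eigenvectors. At the edges it is nilpotent and non-zero. Define $P(x,t,\lambda)$, analytic on $U$, by
\be
\Psi(x,t)=P(x,t)\,\exp\big((x-v_mt-Zt)K\big).
\label{floquet}
\ee
On the upper half of $\partial U$, eqs.\ \eqref{bloch} and \eqref{Z} give
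\[
Pe_\pm=\rho^{-1/2}\exp\Big(\pm i\kappa(y-x+Vt)\pm\frac{im}2(x-v_mt)\Big)
\begin{pmatrix}1\\ \psi^{[1]}_\pm/\psi_\pm\end{pmatrix}.
\]
The exponential is bounded by \eqref{bounded}. The functions $1/\rho$ and $\psi^{[1]}_\pm/\psi_\pm$ depend continuously on $\lambda$ and on the translate of $p$, so they are bounded too. Hence $P$ is bounded uniformly in $x,t$ on the upper half of $\partial U$, on the lower half by conjugation, and on $U$ by the maximum principle. Since $\det P=1$, the norm of its first row $P_1$ is also bounded below.

\paragraph{Non-amenable orbits.} Suppose that $0\in[a_m,b_m]$ and set $\lambda=0$. The polar angle of the first row $\Psi_1(x,0)$ is a diffeomorphism of $\RR$, since its derivative is $|\Psi_1|^{-2}$ and solutions oscillate. The linear flow $e^{ZtK}$, acting on directions, therefore induces a one-parameter group $F_t$ such that
\be
\Psi_1\big(F_t(x),0\big)=\sqrt{F_t'(x)}\;\Psi_1(x,0)\,e^{ZtK}.
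\label{stab}
\ee
The scalar factor is fixed by comparing Wronskians. The group commutes with $x\mapsto x+2\pi$ because $K$ commutes with $M$. As $Z\neq0$, its fixed points are the $x$ for which $\Psi_1(x,0)$ is a left eigenvector of $K$, that is, the zeros of Bloch solutions. Inside the gap, there are $m$ zeros of each of $\psi_\pm$ on the circle. They interlace, and \eqref{stab} gives the multipliers $e^{\mp2\gamma Zt}=e^{\mp\chi t}$. At an edge, there are $m$ zeros in all, with multiplier one.

Put $f_t=\Phi_t\circ F_{-t}-v_mt$. Then $f_t(x)-x$ is bounded, by Theorem \ref{thDrift} and because $F_t$ has fixed points. Eqs.\ \eqref{transport}, \eqref{floquet} and \eqref{stab} combine into
\[
P_1\big(f_t(x)+v_mt,\,t\big)\,e^{f_t(x)K}=\sqrt{f_t'(x)}\;\Psi_1(x,0).
\]
Taking norms for $x\in[0,2\pi]$ shows that $\log f_t'$ is bounded. This proves Theorem \ref{thForm}.\qed

\subsection{Dynamical, Berry and anomalous phases}

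For $p\in L^2$ and $\lambda\in D$, define
\be
\begin{gathered}
\cD(t)=t\,\av{u(p-\lambda)},\qquad
\cA(t)=\frac14\int_0^t\av{u\ell''}\,\dd\tau,\\
\cB(t)=\int_0^t\big\langle u\big(k\rho-k\rho^2+\tfrac14\ell''-\tfrac14\ell'^2\big)\big\rangle\,\dd\tau .
\end{gathered}
\label{phases}
\ee
When $\lambda=0$ and $t$ is a period, these are the three terms of \cite[sec.\ 3.2]{OK}. Indeed, in that case $g_0^{-1}\circ g_t$ is the rotation by $X(t)$, and the substitution $y=g^{-1}(x)$ gives
\[
\cB=kX-\int_0^t\Big\langle\frac{\dot g}{g'}\Big[k+\frac14\Big(\frac{g''}{g'}\Big)'\Big]\Big\rangle\dd\tau,
\qquad
\cA=-\frac14\int_0^t\Big\langle\frac{\dot y}{y'}\Big(\frac{y''}{y'}\Big)'\Big\rangle\dd\tau .
\]
For all $t$ and $\lambda$, eq.\ \eqref{schwarz} shows that
\be
kX=\cD+\cB+\cA .
\label{identity}
\ee
We now prove Theorem \ref{thPhases} in three steps. In the first two, $J$ is finite.

\paragraph{The spectral identity.} Inserting \eqref{expand} in \eqref{schwarz} gives $k=-\lambda+p+2\rho_1+O(1/\lambda)$. As $k$ does not depend on $x$, we have $p+2\rho_1=\av p$. It follows that
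\[
\av{u\rho(1-\rho)}=-2\lambda\av{(\rho-1)^2}+\av{p\rho(1-\rho)}
=-\frac{\av{\rho_1(2\rho_1+p)}}{\lambda}+O(\lambda^{-2})=O(\lambda^{-2}).
\]
Also $\av{u\ell''}=\av{p\ell''}$ and $\av{u\ell'^2}$ are $O(1/\lambda)$. So $\dot\cA$ and $\dot\cB$ are $O(1/\lambda)$, uniformly in time. Since $X/t\to V$, eqs.\ \eqref{identity} and \eqref{X} yield
\be
kV=\av{u(p-\lambda)}+O(\lambda^{-1}),
\qquad
V=2\lambda+\av p-\frac{\|p-\av p\|^2}{2\lambda}+O(\lambda^{-2}).
\label{infinity}
\ee
On $G_n$, eq.\ \eqref{chi} gives $\Im(kV)=-nv_n\gamma-n\chi/4=\Im(B+A)$. Hence $kV-B-A$ is entire, and \eqref{sum} follows from \eqref{infinity} and Liouville's theorem. The same argument applied to $k$ gives
\be
k=\av p-\lambda-\sum_{n\in J}\frac n\pi\int_{G_n}\frac{\gamma\,\dd E}{E-\lambda}.
\label{k}
\ee

\paragraph{The anomalous phase.} We have $\av{u\ell''}=-\av{p'\ell'}=\sum_n\av{p'\mu_n'/(\mu_n-\lambda)}$. In the $n$th term, change variables from $x$ to $E=\mu_n(x)$, recalling that $\mu_n'$ has sign $\epsilon_n$. The preimages of $E\in G_n$ are the $2n$ zeros of $\psi_\pm(\cdot,t,E)$. By \eqref{transport} they move with the flow $\Phi^E$, and the time integral of $p'$ along a trajectory is $\log(\Phi^E_t)'$. Therefore
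\be
\cA(t)=\frac1{8\pi}\sum_{n\in J}\int_{G_n}\frac{\dd E}{E-\lambda}
\sum_{x:\,\mu_n(x,0)=E}\epsilon_n\log(\Phi^E_t)'(x).
\label{anom}
\ee
Consider one such trajectory, along which $(\mu_n,\epsilon_n)=(E,\epsilon)$ is constant, and take brackets between its endpoints. By \eqref{transport},
\[
\log(\Phi^E_t)'=\big[\log\psi_{-\epsilon}^2\big].
\]
We write $\psi_{-\epsilon}^2=\psi_+\psi_-\,(\psi_+/\psi_-)^{-\epsilon}$, and use (F2) for the product and \eqref{exact} for the ratio. The terms of index $n$ drop out of the brackets, so we may let $\lambda\to E$. Since $\Im(\kappa V)=\gamma v_n+\chi/2$, we find
\be
\epsilon\log(\Phi^E_t)'+\chi t
=2\gamma\big([x]-v_nt\big)+\sum_{l\neq n}\Big[\epsilon_l\,\cG(E,\mu_l)+\epsilon\log|E-\mu_l|\Big].
\label{stretch}
\ee

\paragraph{Waves of finite energy.} Let $p\in L^2$ and apply the above to its truncations. All constants below are independent of $j$. By (F4), $h_l\leq C/l$, the gap lengths $|G_l|$ are bounded in $\ell^2$, and the distance between $G_l$ and $G_n$ is at least $|l^2-n^2|/C$. The first term on the right of \eqref{stretch} is bounded by Theorem \ref{thDrift}. By \eqref{b3}, the sum is at most
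\[
C\sum_{l\neq n}\Big(\frac1{l\,|l-n|}+\frac1{|l^2-n^2|}\Big)\leq C' .
\]
For fixed $\lambda\in D$ and large $j$, eq.\ \eqref{anom} now gives
\be
\big|\cA^{(j)}(t)-A^{(j)}t\big|\leq C\sum_n|G^{(j)}_n|/n\leq C'.
\label{Aj}
\ee

It remains to show that $A^{(j)}\to A$ and $B^{(j)}\to B$. Each term of these series converges, because $\gamma^{(j)}$, $v_n^{(j)}$ and $Z^{(j)}$ do. To dominate the tails, consider the circle $|\lambda-n^2/4|=n/8$ with $n$ large, and omit the index $j$. By \eqref{herglotz}, \eqref{infinity}, \eqref{k} and (F3), the functions $V-2\lambda-\av p$ and $\kappa^2-\lambda+\av p$ are Cauchy transforms of positive measures of bounded mass carried by the gaps. So they are bounded on the circle. Since $v$ is non-decreasing, by Theorem \ref{thDrift} and the monotonicity of $\Phi^E$, we get $v_n=n^2/2+O(n)$. On the upper half of the circle we thus have $V-v_n=O(n)$, $\kappa=O(n)$ and $|\kappa-n/2|\geq1/C$. By \eqref{Z} and the maximum principle, $\chi\leq Cn^2\gamma$ on $G_n$. The $n$th terms of $A^{(j)}$ and $B^{(j)}$ are therefore $O(nI_n)$, locally uniformly in $\lambda$, and this is summable.

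Hence \eqref{sum} passes to the limit. So does \eqref{Aj}, since $\rho^{(j)}\to\rho$ in $H^2$ when $p^{(j)}\to p$ in $L^2$. Thus $\cA(t)=At+O(1)$, and then $\cB(t)=Bt+O(1)$ by \eqref{identity}, \eqref{bounded} and \eqref{sum}. If $T$ is a period, then $\cA(nT)=n\cA(T)$ and $\cB(nT)=n\cB(T)$, so the errors vanish at $T$. Finally, the densities $\gamma$ and $\chi$ are H\"older continuous and vanish at the edges, so $A$ and $B$ have boundary values on each $[a_m,b_m]$. Together with \eqref{chi}, this completes the proof of Theorem \ref{thPhases}.\qed

\paragraph{Comparison with cnoidal waves.} For an amenable cnoidal wave of speed $w$, one has $J=\{1\}$. For $E\in G_1$, the flow $\Phi^E$ is locked to the wave at the points where $p+2E=w$. So $v_1=w$, and $\chi(E)$ is the value of $|p'|$ at those points. Eq.\ \eqref{k} and the substitution $2E=w-p(x)$ give
\[
B(0)=w\big(k-\av p\big),
\qquad
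A(0)=\frac14\Big\langle\frac{p'^2}{p-w}\Big\rangle,
\]
in agreement with \cite[sec.\ 4.2]{OK}.

\section{Waves with extreme particle motion}
\label{sec4}

This section proves Theorem \ref{thSharp}. For parts (i) and (ii), we choose a comb on which all the terms of \eqref{deviation} can be large, then find a trajectory along which they add up. Part (iii) uses rescaled cnoidal waves.

\subsection{Combs with rapidly growing teeth}

\begin{lemma}\label{lemLower}
Let $J$ be finite, $n\in J$, and $E<b_0$ with $\gamma(E)\leq1$. Suppose that $h'\geq1$ bounds all $h_l$ with $l<n$, and that $h'+2d\leq h_n$ for some $d>n/2$. Let $\mu^*$ be the leftmost point of $G_n$ where $\gamma=h'+d$. Then
\be
s_{\mu^*}(E)\geq\frac{2\pi}n\Big(1-\frac{h'+d}{h_n}\Big)\frac{2d-n}{2d+n}.
\label{lower}
\ee
\end{lemma}

\begin{proof}
Transplant $\cG(E,\cdot)$ by $\kappa$ to a function $g(\alpha+i\beta)$ on the comb. It is positive and harmonic, vanishes on the real axis, and has zero normal derivative on the vertical sides, except for a logarithmic pole at $i\gamma(E)$. Put $L(\beta)=\int_0^{n/2}g(\alpha+i\beta)\,\dd\alpha$. By the divergence theorem, the flux $L'$ is constant on $(0,h_n)$ apart from a drop by $\pi$ at $\beta=\gamma(E)$. (The tips of the slits contribute nothing, since the harmonic conjugate of $g$ is continuous there.) As $L(0)=0$, we have $L(\beta)=\pi\min\{\beta,\gamma(E)\}-a\beta$ for some $a$. Positivity forces $a\leq\pi\gamma(E)/h_n$, so
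\[
L(h'+d)\geq\pi\gamma(E)\big(1-(h'+d)/h_n\big).
\]
The rectangle $0<\alpha<n/2$, $h'<\beta<h_n$ meets no slit. By repeated reflection, $g$ extends from it to a positive harmonic function on the whole horizontal strip. Harnack's inequality in the disc of radius $d$ centred at $n/2+i(h'+d)$ gives $\cG(E,\mu^*)\geq\frac{2d-n}{2d+n}\cdot\frac2nL(h'+d)$. Dividing by $\gamma(E)$ proves \eqref{lower}.
\end{proof}

\begin{lemma}\label{lemReal}
Let $J$ be finite and suppose that the frequencies of the $z_n$, $n\in J$, are rationally independent. Let $\mu_n^*\in G_n$ and $E_1<E_2<b_0$. Then there is a solution with spectrum $\Sigma$ such that
\[
\sup_{t,\;E_1\leq E\leq E_2}\big|\Phi^E_t(0)-v(E)t\big|\geq\min_{E_1\leq E\leq E_2}\sum_{n\in J}s_{\mu^*_n}(E).
\]
\end{lemma}

\begin{proof}
Take the solution with Dirichlet data $(\mu^*_n,+1)$ at $x=t=0$. Its forward orbit is dense in the isospectral torus, so there are times $t_j\to\infty$ at which the data at $x=0$ tend to $(\mu_n^*,-1)$. By Lemma \ref{lemMono}, $v(E_2)>v(E_1)$. Hence $\Phi^{E_2}_{t_j}(0)-\Phi^{E_1}_{t_j}(0)>2\pi$ for large $j$, and some $E\in[E_1,E_2]$ satisfies $\Phi^E_{t_j}(0)\in2\pi\ZZ$. For that $E$, the right-hand side of \eqref{deviation} is $\sum_ns_{\mu_n^*}(E)+o(1)$.
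\end{proof}

By (F3), no non-trivial integer combination of the frequencies vanishes identically in the actions $(I_n)_{n\in J}$. By analyticity and Baire's theorem, the hypothesis of Lemma \ref{lemReal} holds for a dense set of actions. The heights are continuous in $p$, so by (F4) we may combine that hypothesis with any non-empty open condition on $(h_n)_{n\in J}$. Below, we take $\av p=0$ and choose $[E_1,E_2]$ so that $\gamma\leq1$ on it. The boost of section \ref{secLax} then moves $E$ to zero without changing the deviation, the set $J$, or $\|p\|_{-1}$.

\paragraph{The exact constant.} Given $J$ and $\varepsilon>0$, choose the heights successively, so large that the right-hand side of \eqref{lower} exceeds $(1-\varepsilon)2\pi/n$ for each $n\in J$, with suitable $h'$ and $d$. The hypotheses of Lemma \ref{lemLower} can be imposed with strict inequalities, so this is an open condition. Lemma \ref{lemReal} then gives deviations arbitrarily close to $\sum_{n\in J}2\pi/n$. With Theorem \ref{thDrift}, this proves part (i).

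\paragraph{The logarithm.} Let $J=\{1,\dots,2^{q+1}-1\}$, and impose
\[
\tfrac12\,8^l<h_n<8^l\qquad\text{for }2^{l-1}\leq n<2^l,\quad1\leq l\leq q+1 .
\]
For $l\leq q$, Lemma \ref{lemLower} with $n=2^l$ and $h'=d=8^l$ gives a point $\mu^*\in G_{2^l}$ with $\gamma(\mu^*)=2\cdot8^l$ and $s_{\mu^*}(E)\geq\pi2^{-l-1}$. Let $\mu_n^*$ be the point of $G_n$ where $\gamma=h_n$. For $2^{l-1}\leq n<2^l$, Lemma \ref{lemMono} with pole $E$ shows that
\[
s_{\mu^*_n}(E)\geq\frac{h_n}{\gamma(\mu^*)}\,s_{\mu^*}(E)\geq\pi2^{-l-3}.
\]
Hence $\sum_ns_{\mu_n^*}(E)\geq q\pi/16$, and Lemma \ref{lemReal} gives a deviation larger than $q\pi/17$.

To bound the norm, note that $|\av{p\psi^2}|\leq\frac12\|\psi'\|^2+C(1+\|p\|^{4/3})\|\psi\|^2$ by the Gagliardo-Nirenberg inequality. The min-max principle then gives $b_n-b_0\leq C(n^2+\|p\|^{4/3})$, and by (F3),
\[
\frac\pi4\|p\|^2=\sum_nnI_n\leq16^{q+1}\big(b_{2^{q+1}}-b_0\big)\leq C\,16^q\big(4^q+\|p\|^{4/3}\big).
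\]
So $\|p\|_{-1}\leq\|p\|\leq C_1^q$ for an absolute constant $C_1>1$. Taking the largest $q$ with $C_1^q\leq\Lambda$ proves part (ii).

\subsection{Infinite drift below \texorpdfstring{$H^{-1}$}{H-1}}

The KdV flow itself is known to be ill-posed below $H^{-1}$ \cite{Molinet}. For particles, the failure is visible on cnoidal waves. Let $\tilde p$ be a cnoidal wave of mean zero and small amplitude. Its speed $w$ tends to $1/2$ with the amplitude, and its drift is \cite[sec.\ 4.1]{OK}
\[
w-\big\langle(w-\tilde p)^{-1}\big\rangle^{-1}=(2+o(1))\,\|\tilde p\|^2 .
\]
For an integer $n$, the wave $p(x,t)=n^2\tilde p(nx,n^3t)$ solves \eqref{kdv}. Its drift is $n^2$ times that of $\tilde p$, its only open gap is $G_n$, and $\|p\|_{H^s}\leq Cn^{2+s}\|\tilde p\|$ for $s<0$. Given $s<-1$, choose $\|\tilde p\|=n^{-a}$ with $\max\{0,2+s\}<a<1$. As $n\to\infty$, we have $p\to0$ in $H^s$ while $\vD\sim2n^{2-2a}\to\infty$. By \eqref{main}, $\Phi_t(x)\to\infty$ for $t>0$. This proves part (iii).\qed

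\section{Conclusion and outlook}
\label{sec5}

The drift of particles in a KdV wave on the circle, and its splitting into three phases, depend only on the spectrum of Hill's operator. Neither time periodicity nor any condition on the Virasoro orbit is needed. The resonance wedge of \cite{OK} is the simplest case of a general pattern: the boosted drift $v(E)$ is a continuous staircase with one plateau for each open gap. The clustering rates on these plateaux determine the anomalous phase everywhere else.

Several questions remain. We have not found the best constant in front of the logarithm in \eqref{main}. On non-amenable orbits, our Berry and anomalous terms are defined as boundary values in $\lambda$, and we have not interpreted them as holonomies. Our proofs also rely on the Lax pair of KdV, whereas the identity of \cite{OK} holds for periodic solutions of other Lie-Poisson equations. The Camassa-Holm equation, which has a similar Lax pair, is the natural next case.

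\appendix

\section{Reconstruction of rough waves}
\label{appA}

Here we prove Lemma \ref{lemRough}. Let $p^{(j)}$ be any smooth solutions whose initial data converge in $H^{-1}$. By (F3) they converge to a solution $p$ locally uniformly in time, and all limits below are locally uniform in time as well.

The function $\xi(\cdot,\lambda)$ is a quadratic form in a fundamental system of \eqref{system}, with coefficients linear in the monodromy. By (F1), it depends continuously on $(p,\lambda)$ as an element of $H^1$. On compact sets of $\lambda$ that avoid all the intervals $[a_n,b_n]$, it has no zeros, so $\rho^{(j)}$ converges in $H^1$. Then $X^{(j)}$ converges, by the duality of $H^{-1}$ and $H^1$, and so $y^{(j)}$ converges in $H^2_{\rm loc}$. For truncations, the closed gaps of $p$ are closed for every $j$, and Cauchy's formula extends the convergence to all of $D$.

Now take any circle, centred on the real axis, that avoids $b_0$ and all the intervals $[a_n,b_n]$. Every point of $\CC$ lies inside such a circle. On its upper half, the solutions \eqref{bloch} converge in $H^1_{\rm loc}$. Their quasi-derivatives $\psi_\pm^{[1]}$ converge in $L^2_{\rm loc}$, hence locally uniformly by \eqref{system}. Their Wronskian has modulus $2|\kappa|\neq0$. So $\Psi^{(j)}$ converges locally uniformly, and its first row converges in $H^1_{\rm loc}$. The same holds on the lower half by conjugation, and inside the circle by Cauchy's formula, since $\Psi^{(j)}$ is entire.

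In dimension one, composition and inversion are continuous on diffeomorphisms of class $H^2$. For $E\leq b_0$, the flows therefore converge by \eqref{flow}. For $E>b_0$, let $\theta(x,t)$ be the polar angle of $\Psi_1(x,t,E)$. Since $\theta'=|\Psi_1|^{-2}$ and solutions oscillate, the maps $\theta^{(j)}(\cdot,t)$ converge in $H^2_{\rm loc}$ to a diffeomorphism of $\RR$. By \eqref{transport}, $\Phi^E_t=\theta(\cdot,t)^{-1}\circ\theta(\cdot,0)$, so the flows converge in this case too. As the approximating sequence was arbitrary, the limits do not depend on it, and a diagonal argument shows that they depend continuously on the data.\qed

\section{Two estimates on the comb}
\label{appB}

Here we complete the proof of Lemma \ref{lemBound}.

\paragraph{Height of the teeth.} By continuity we may assume that $p$ is smooth. Let $\psi_0>0$ be the periodic solution at $\lambda=b_0$, and put $r=\psi_0'/\psi_0$, so that $p-b_0=r'+r^2$. For $E=b_0+z^2$ with $z>0$, Hill's equation is equivalent to
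\[
\psi'=r\psi+z\varphi,\qquad\varphi'=-z\psi-r\varphi .
\]
Then $|(\psi^2+\varphi^2)'|\leq2|r|(\psi^2+\varphi^2)$, so $\gamma(E)\leq\av{|r|}\leq(\av p-b_0)^{1/2}$. For periodic $\psi$, one has $\sup\psi^2\leq\|\psi\|^2+C\|\psi\|\|\psi'\|$, and therefore
\[
|\av{\sigma'\psi^2}|\leq2\|\sigma\|\,\|\psi'\|\sup|\psi|\leq\|\psi'\|^2+C(1+\|\sigma\|^4)\|\psi\|^2 .
\]
This gives $\av p-b_0\leq C(1+\|\sigma\|^4)$, and the bound on $h$ follows.

\paragraph{A barrier for harmonic measure.} To prove \eqref{barrier}, we may assume that $\gamma(\mu)<n$. Fix smooth functions $\phi,\eta:\RR\to[0,1]$, with $\phi=1$ on $(-\infty,\frac13]$ and $\phi=0$ on $[\frac12,\infty)$, and with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. In the coordinates $\kappa=\alpha+i\beta$, set
\[
W_1=\phi\Big(\frac1n\Big(\alpha-\eta(\beta-h)\frac{\sin4\pi\alpha}{4\pi}\Big)\Big).
\]
Then $\partial_\alpha W_1=0$ on all the slits and on the imaginary axis. Moreover, $W_1=1$ for $\alpha\leq n/4$, because $\frac14+\frac1{4\pi}<\frac13$, and $W_1=0$ for $\alpha=n/2$. The Laplacian of $W_1$ is bounded in absolute value by
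\[
f(\beta)=C_0\big(n^{-2}+n^{-1}\eta(\beta-h-1)\big)
\]
for an absolute constant $C_0\geq2$. Let $W_2(\beta)$ solve $W_2''=-f$ with $W_2(0)=W_2'(n)=0$. On $[0,n]$ it satisfies $0\leq W_2(\beta)\leq C_0(h+4)\beta/n$, and $W_2(n)\geq C_0/2\geq1$.

Regard $W=W_1+W_2$ as a function of $\lambda$, extended symmetrically to the lower half-plane. Its normal derivative vanishes on $\RR\setminus\Sigma$, so it is superharmonic on the open set $\{0<\gamma<n\}$. It is non-negative, and it is at least one on $\{\gamma=n\}$ and on $\Sigma\cap\{N\leq n/4\}$. By the maximum principle, it dominates the harmonic function $\lambda\mapsto\omega_\lambda(\{N\leq n/4\})$. At $\lambda=\mu\in G_n$ we have $W_1=0$, and \eqref{barrier} follows.\qed

\end{document}
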